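\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Real loci of Bridgeland moduli spaces on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

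\subjclass[2020]{Primary 14P25; secondary 14F08, 14J45, 14D20}
\keywords{Maximal real varieties, Bridgeland moduli spaces, Kuznetsov components}

\begin{abstract}
We decide when the Smith--Thom inequality is an equality for moduli spaces of stable objects in the Kuznetsov component of a smooth real cubic threefold $Y$. For every primitive class and every Serre-invariant stability condition, we show that the moduli space $M$ is a maximal real variety if and only if $Y$ is. In this case we show that the mod $2$ Betti numbers of the real locus are $b_i(M(\RR))=\sum_j h^{i,j}(M)$, and that $M(\RR)$ has exactly $32$ connected components when $\dim M>4$. Finally, we prove the same criterion and formula for the moduli space of instanton sheaves of minimal charge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Let $X$ be a smooth projective variety over $\RR$, and write $b_i$ for Betti numbers with coefficients in $\FF$. The Smith--Thom inequality says that
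\[\sum_i b_i(X(\RR))\leq \sum_i b_i(X(\CC)),\]
and $X$ is called \emph{maximal} when equality holds. Following \cite{BS22}, we call $X$ \emph{Hodge-expressive} if $H^*(X(\CC),\ZZ)$ is torsion-free and
\[b_i(X(\RR))=\sum_j h^{i,j}(X)\quad\text{for every } i.\]
Hodge-expressive varieties are maximal.

A basic problem is to decide which moduli spaces on a maximal variety are again maximal. The answer is positive for vector bundles of coprime rank and degree on curves \cite{BS22}, and for sheaves on the plane and on certain Poisson surfaces \cite{Fu}. It is often negative already for the Hilbert square of a surface \cite{KR}. On a cubic threefold, Krasnov settled the case of the Fano surface of lines \cite{Kra05,Kra07}. This surface is the first member of an infinite series of smooth moduli spaces of unbounded dimension, and in this paper we solve the problem for the whole series.

Let $Y\subset\mathbb{P}^4$ be a smooth cubic threefold over $\RR$. Its Kuznetsov component is defined by
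\[\mathrm{D^b}(Y_\CC)=\langle \Ku(Y),\mathcal{O}_Y,\mathcal{O}_Y(1)\rangle,\]
and its numerical Grothendieck group $\cN$ has rank $2$. Fix a Serre-invariant stability condition $\sigma$ on $\Ku(Y)$. For a primitive class $v\in\cN$, the moduli space $M_\sigma(v)$ of $\sigma$-stable objects is smooth and projective of dimension $1-\chi(v,v)$. It does not depend on $\sigma$, and it is defined over $\RR$ (Lemma \ref{real-model}). The smallest dimensions are $2,4,8,14,20$. In dimension $2$ one gets the Fano surface \cite{PY}, and in dimension $4$ the desingularized theta divisor of the intermediate Jacobian \cite{BBF}.

\begin{theorem}[Theorem \ref{expressive}, Theorem \ref{converse}]\label{main}
Let $Y$ be a smooth real cubic threefold and let $v\in\cN$ be primitive. The following are equivalent:
\begin{enumerate}
\item $Y$ is maximal.
\item $M_\sigma(v)$ is maximal.
\item $M_\sigma(v)$ is Hodge-expressive.
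\end{enumerate}
\end{theorem}

As a consequence, we can count the real components.

\begin{corollary}[Corollary \ref{components}]
Let $Y$ be maximal and $v$ be primitive. Then $M_\sigma(v)(\RR)$ has $16$ connected components if $\dim M_\sigma(v)=2$, it has $31$ if $\dim M_\sigma(v)=4$, and it has $32$ in all other cases.
\end{corollary}

We also treat the smallest non-primitive class, twice the class of the ideal sheaf $I_\ell$ of a line.

\begin{theorem}[Theorem \ref{instanton}]
The conditions of Theorem \ref{main} remain equivalent when $M_\sigma(v)$ is replaced by the moduli space $M^{ss}_\sigma(2[I_\ell])$ of semistable objects, which is the moduli space of instanton sheaves of charge $2$.
\end{theorem}

The proof of Theorem \ref{main} goes as follows. Serre invariance forces $\Ext^2$ to vanish between stable objects of the same phase, so the integral cohomology of $M_\sigma(v)$ is generated by tautological classes. We express the odd generators by loops of lines that are preserved by complex conjugation. This lifts all generators to equivariant cohomology and gives maximality. There are two kinds of such loops, and they define a grading on the cohomology. A monodromy argument shows that this grading is conjugate to the Hodge grading, and Poincar\'e duality then determines each Betti number.

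\subsection{Related work}

Stability conditions on $\Ku(Y)$ were constructed in \cite{BMMS,BLMS}. Serre invariance and smoothness of the moduli spaces are proved in \cite{PY}, and the complex geometry of the higher dimensional ones is studied in \cite{LLPZ}. We know of no earlier work on their real loci.

The formula for the diagonal in Section \ref{sec-4} is the method of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Bea95}. Its integral form, with odd $K$-theory, is due to Markman \cite{Mar} for Poisson surfaces. The idea of proving maximality by lifting tautological generators to equivariant cohomology is used by Fu \cite{Fu} for moduli on curves and surfaces. Brugall\'e and Schaffhauser \cite{BS22} prove Hodge-expressivity for bundles on curves by comparing explicit recursions for the two sides. Our argument for the individual Betti numbers needs no formula for either side. We use Krasnov's theorem on the Fano surface as an input and do not reprove it.

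\subsection{Further questions}

We do not compute the Betti numbers of $M_\sigma(v)(\RR)$ when $Y$ is not maximal, and we do not treat the other non-primitive classes. It would also be interesting to know which real fibres of the Abel--Jacobi map of $M_\sigma(v)$ are maximal.

\subsection{Structure of the paper}

In Sections \ref{sec-2} and \ref{sec-3} we collect what we need on involutions, cubic threefolds and stability conditions. In Section \ref{sec-4} we study the cohomology of the complex moduli spaces. In Section \ref{sec-5} we prove Theorem \ref{main}. Section \ref{sec-6} is about instanton sheaves.

\section{Preliminaries}\label{sec-2}

We use the same letter for a variety and its manifold of complex points, and we write $\tau$ for complex conjugation.

\subsection{Odd Chern classes}

For a compact manifold $X$ we use complex topological $K$-theory, with
\[K^{-1}(X)=\ker\big(K^0(X\times S^1)\to K^0(X\times\{1\})\big).\]
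For $x\in K^{-1}(X)$ and $i\geq1$ we set
\[e_i(x):=c_i(x)/[S^1]\in H^{2i-1}(X,\ZZ).\]
The classes $c_i(x)$ lie in $H^*(X)\otimes H^1(S^1)$, so their products vanish. Hence $e_i$ is additive, and rationally
\begin{equation}\label{odd-ch}
e_i(x)=(-1)^{i-1}(i-1)!\,\ch_i(x)/[S^1].
\end{equation}
Every $x$ is pulled back from the universal class on some unitary group $U(N)$. The classes $e_i$ of the universal class generate $H^*(U(N),\ZZ)$.

\subsection{Equivariant cohomology}

Let $X$ be a compact manifold with a smooth action of $G=\{1,\tau\}$. Let $H^*_G(X)$ be Borel cohomology with coefficients in $\FF$. It is an algebra over $H_G^*(\mathrm{pt})=\FF[u]$, and $H^*_G(X^\tau)=H^*(X^\tau,\FF)[u]$. We call $X$ maximal if $X$ and $X^\tau$ have the same total Betti number. The following is standard, see \cite{AP}.

\begin{lemma}\label{formal}
The manifold $X$ is maximal if and only if $H^*_G(X)\to H^*(X,\FF)$ is surjective. In this case $\tau$ acts trivially on $H^*(X,\FF)$, any lift of a basis of $H^*(X,\FF)$ is an $\FF[u]$-basis of $H^*_G(X)$, and $H^*_G(X)\to H^*_G(X^\tau)$ is injective.
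\end{lemma}

\begin{definition}
We denote by $V^q(X)\subset H^*_G(X)$ the subspace of classes whose restriction to $X^\tau$ lies in $H^{\geq q}(X^\tau,\FF)[u]$.
\end{definition}

We have $V^q\cdot V^{q'}\subset V^{q+q'}$, and equivariant maps preserve $V^q$. A \emph{Real bundle} on $X$ is a complex vector bundle with an antilinear involution covering $\tau$. Let $S^1_+$ be the unit circle with trivial involution, and let $S^1_-$ be the unit circle with complex conjugation.

\begin{lemma}\label{lift}
\leavevmode
\begin{enumerate}
\item If $x\in K^0(X)$ is a difference of Real bundles, then $c_i(x)$ mod $2$ lifts to $V^i(X)$.
\item If $x\in K^{-1}(X)$ is a difference of Real bundles on $X\times S^1_+$, then $e_i(x)$ mod $2$ lifts to $V^{i-1}(X)$.
\item If $x\in K^{-1}(X)$ is a difference of Real bundles on $X\times S^1_-$, then $e_i(x)$ mod $2$ lifts to $V^{i}(X)$.
\end{enumerate}
\end{lemma}

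\begin{proof}
(1): A Real bundle is pulled back by an equivariant map to a Grassmannian. Grassmannians are conjugation spaces \cite{HHP}. In particular each of their classes of degree $2i$ has an equivariant lift whose restriction to the real locus has degree at most $i$ in $u$. Such a lift lies in $V^i$. The case of a difference follows from the Whitney formula.

For (2) and (3), let $c\in V^i(X\times S^1_\pm)$ lift $c_i(x)$, and let $\pi_*$ be equivariant integration along the circle. It commutes with restriction to $X^\tau$, and $\pi_*c$ lifts $e_i(x)$.

(2): The fixed locus is $X^\tau\times S^1$. On it $\pi_*$ is $\FF[u]$-linear and lowers the ordinary degree by one.

(3): The module $H^*_G(S^1_-)$ is free on $1$ and the class $\delta$ of the fixed point $1$. We have $\pi_*1=0$, $\pi_*\delta=1$, $\delta|_{1}=u$ and $\delta|_{-1}=0$. Since $H^*_G(X^\tau\times S^1_-)=H^*(X^\tau,\FF)\otimes H^*_G(S^1_-)$, this gives
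\begin{equation}\label{localization}
u\cdot(\pi_*c)|_{X^\tau}=c|_{X^\tau\times\{1\}}+c|_{X^\tau\times\{-1\}}
\end{equation}
for every equivariant class $c$. For our class the right-hand side lies in $H^{\geq i}(X^\tau,\FF)[u]$.
\end{proof}

\subsection{Cubic threefolds}

Let $Y$ be a smooth cubic threefold, $F$ its Fano surface of lines and $J$ its intermediate Jacobian. The group $H^*(Y,\ZZ)$ is free. Its even part is spanned by the classes of $Y$, a hyperplane section, a line $\ell$ and a point. Its odd part is $H^3(Y,\ZZ)\cong\ZZ^{10}$. So the Atiyah--Hirzebruch spectral sequence degenerates. Thus $K^0(Y)$ is free with basis
\begin{equation}\label{basis}
a_1=[\mathcal{O}_Y],\quad a_2=[\mathcal{O}_Y(1)],\quad a_3=[\mathcal{O}_\ell],\quad a_4=[\mathcal{O}_\ell(1)],
\end{equation}
the Chern character identifies $K^{-1}(Y)$ with $H^3(Y,\ZZ)$, and the Poincar\'e pairing on $K^*(Y)$ is unimodular.

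We need the following classical results.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item \emph{(\cite{CG})} The surface $F$ is smooth and connected, and the universal line induces an isomorphism $H_1(F,\ZZ)/\mathrm{torsion}\cong H^3(Y,\ZZ)$. The Abel--Jacobi map $F\to J$ is an immersion. Under an identification $\mathbb{P}(T_0J)\cong\mathbb{P}^4$, its projectivized tangent space at $[\ell]$ is $\ell$.
\item \emph{(\cite{Bea86})} The monodromy group of the family of all smooth cubic threefolds has finite index in $\Sp(H^3(Y,\ZZ))$.
\item \emph{(\cite{Kra05,Kra07})} If $Y$ is real and maximal, then $F$ is maximal.
\end{enumerate}
\end{theorem}

If $Y$ is real, then one of the $27$ lines on a smooth real hyperplane section is real. In that case we always take $\ell$ in \eqref{basis} to be real.

\begin{lemma}\label{Y-maximal}
A smooth real cubic threefold $Y$ is maximal if and only if $\tau$ acts trivially on $H^3(Y,\FF)$.
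\end{lemma}

\begin{proof}
One direction is in Lemma \ref{formal}. Assume that the action is trivial, so that the spectral sequence for $H^*_G(Y)$ has $E_2=H^*(Y,\FF)[u]$. The even generators are classes of smooth real subvarieties, hence they lift. The only other possible differentials go from row $3$ to rows $2$ and $0$. Restriction to the real line $\ell$ is zero on row $3$ and bijective on rows $2$ and $0$, and the spectral sequence of $\ell$ degenerates. So these differentials vanish, and Lemma \ref{formal} applies.
\end{proof}

\section{Review on Bridgeland moduli spaces}\label{sec-3}

\subsection{Serre-invariant stability conditions}

The Serre functor $S$ of $\Ku(Y)$ satisfies $S^3\cong[5]$ by \cite{Kuz}. A numerical stability condition is \emph{Serre-invariant} if $S$ preserves its $\widetilde{\mathrm{GL}}{}^+_2(\RR)$-orbit. There is exactly one such orbit \cite{FP}, and by \cite{PY} it contains the stability conditions induced from tilt stability in \cite{BLMS}. We take $\sigma$ to be one of the latter and write $\phi$ for its phase. Its central charge identifies $\cN\otimes\RR$ with $\CC$. In particular, semistable objects of primitive class are stable. In the definition of $M_\sigma(v)$ we fix one of the phases compatible with $v$. Other choices differ by even shifts.

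\begin{theorem}\label{known}
Let $v\in\cN$ be primitive.
\begin{enumerate}
\item \emph{(\cite{PY})} If $E$ is $\sigma$-stable, then so is $S(E)$, and $\phi(E)<\phi(S(E))<\phi(E)+2$. The ideal sheaves of lines are $\sigma$-stable, $\chi(I_\ell,I_\ell)=-1$, and $M_\sigma([I_\ell])\cong F$.
\item \emph{(\cite{PY,LLPZ})} The space $M_\sigma(v)$ is a non-empty smooth irreducible projective variety of dimension $1-\chi(v,v)$.
\item \emph{(\cite[Theorem 21.24, Corollary 26.2]{BLM})} For a family of smooth cubic threefolds over a smooth complex variety, the stable objects of class $v$ in the fibres form an open substack of the stack of complexes. It is a $\mathbb{G}_m$-gerbe over an algebraic space which is proper over the base.
\end{enumerate}
\end{theorem}

From now on $v$ is primitive, $M:=M_\sigma(v)$ and $n:=\dim M$. We write $p$ for projections along $Y$.

\subsection{Universal families}

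The lattice $\cN$ is a direct summand of the numerical Grothendieck group of $Y$, which is $K^0(Y)$. So there is an integral combination $W$ of the sheaves in \eqref{basis} with $\chi(v\otimes W)=1$. We call a universal family $\cE$ on $M\times Y$ \emph{normalized} if $\det Rp_*(\cE\otimes W)$ is trivial.

\begin{lemma}\label{real-model}
A normalized universal family exists and is unique up to isomorphism. If $Y$ is real, then $M$ and $\cE$ are defined over $\RR$, with $\tau$ acting by conjugation of objects.
\end{lemma}

\begin{proof}
On the moduli stack, the determinant of $Rp_*(-\otimes W)$ is a line bundle of weight one. It trivializes the gerbe and yields a normalized family. Twisting $\cE$ by a line bundle $L$ on $M$ twists the determinant by $L$, which gives uniqueness.

Let $Y$ be real. Conjugation preserves $\Ku(Y)$ and numerical classes. It also preserves slope stability and tilt stability, hence $\sigma$. So the open substack of stable objects descends to an open substack of the stack of complexes on the real variety $Y$. Since $W$ is real, the construction above works over $\RR$.
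\end{proof}

\subsection{The Albanese dimension}

The induction in the next proof is the one used in \cite{LLPZ}.

\begin{lemma}\label{albanese}
There is a morphism $M\to J$ whose image has dimension $\min(n,5)$.
\end{lemma}

\begin{proof}
Let $T:=S[-2]$. It lowers the phase of stable objects and $T^3\cong[-1]$, so $\phi(E)-1<\phi(TE)<\phi(E)$. Set $\beta:=[I_\ell]$ and $\alpha:=T\beta$. Serre duality gives $\chi(\beta,\alpha)=\chi(\beta,\beta)=-1$. Hence $T\neq-1$ on $\cN$, and $T^3=-1$ forces $T^2-T+1=0$. Therefore
\[\chi(\alpha,\alpha)=-1,\qquad \chi(\alpha,\beta)=\chi(\beta,T\alpha)=\chi(\beta,\alpha-\beta)=0.\]
The Gram determinant is $1$, so $\alpha,\beta$ is a basis of $\cN$. The images of their cone under the powers of $T$ cover $\cN\otimes\RR$. Since $M_\sigma(v)\cong M_\sigma(Tv)$, we may assume that $v=r\alpha+s\beta$ with $r,s\geq0$. We take all phases in $[\phi(TI_\ell),\phi(I_\ell)]$.

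Let $\Phi_v\colon M_\sigma(v)\to J$ be the Abel--Jacobi map of $c_2$, defined up to translation, and let $F_0\subset J$ be the image of $\Phi_\beta$. We claim that the image of $\Phi_v$ contains a translate of the sum of $s$ copies of $F_0$ and $r$ copies of $-F_0$.

The functor $S^{-1}$ is given by $E\mapsto E(2)[-3]$ followed by left mutations through $\mathcal{O}_Y(1)$ and $\mathcal{O}_Y$. So on objects of a fixed numerical class it changes $c_2\in\mathrm{CH}^2(Y)$ by a sign and a constant. This proves the claim when $r+s=1$.

If $r,s>0$, write $v=v_-+v_+$, where $v_\pm=r_\pm\alpha+s_\pm\beta$ have non-negative coefficients and form a basis of $\cN$, and $v_-$ has the smaller phase. Then $r_-,s_+>0$, and
\[\chi(v_+,v_-)=-r_+r_--s_+s_--s_+r_-<0.\]
Take any $E_\pm\in M_\sigma(v_\pm)$. By Serre duality and Theorem \ref{known}(1), we have $\Ext^i(E_+,E_-)=0$ for $i\neq1,2$. So there is a non-split extension $E_-\to E\to E_+$. The Harder--Narasimhan factors of $E$ have phases between those of $E_-$ and $E_+$, so their classes are non-negative integral combinations of $v_-$ and $v_+$. If $E$ were unstable, its first factor would be stable of class $v_+$. This factor has no non-zero map to $E_-$, so it would map isomorphically to $E_+$ and split the extension. Hence $E$ is stable. As $c_2(E)-c_2(E_-)-c_2(E_+)$ is constant, the claim follows by induction on $r+s$.

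Two general lines on $Y$ are skew and three span $\mathbb{P}^4$. So by Theorem \ref{classical}(1), the sum in the claim has dimension $\min(2r+2s,5)$. This equals $\min(n,5)$, because $r,s$ are coprime and $n=1+r^2+rs+s^2$.
\end{proof}

\section{Cohomology of the complex moduli spaces}\label{sec-4}

In this section we find generators of $H^*(M,\ZZ)$ and show that their relations are invariant under the symplectic group.

\subsection{Integral generators}

Let $\cE$ be the normalized universal family. For $a\in K^*(Y)$ we set
\[x(a):=p_!([\cE]\cdot a)\in K^*(M).\]
Here $p_!$ is the push-forward in topological $K$-theory, which agrees with $Rp_*$ on algebraic classes.

\begin{proposition}\label{generators}
The ring $H^*(M,\ZZ)$ is torsion-free. It is generated by the classes $c_i(x(a_j))$ for $1\leq j\leq4$ and $e_i(x(a))$ for $a\in K^{-1}(Y)$, where $i\geq1$.
\end{proposition}

\begin{proof}
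Let $E,E'\in M$. For $i\geq2$ we have $\Ext^i(E,E')=\Hom(E'[i],S(E))^\vee=0$ by Theorem \ref{known}(1), and the negative Ext groups vanish too. Let $\cE_1,\cE_2$ be the two pull-backs of $\cE$ to $M\times M\times Y$. Then $Rp_*R\mathcal{H}om(\cE_1,\cE_2)$ is represented by a map of vector bundles $A^0\to A^1$ on $M\times M$, with $\operatorname{rk}A^1-\operatorname{rk}A^0=n-1$.

This map is fibrewise injective away from the diagonal $\Delta$. At $(E,E)$ its kernel is $\CC$ and its cokernel is $\Ext^1(E,E)$. Its derivative along the second factor induces the Kodaira--Spencer isomorphism $T_EM\cong\Ext^1(E,E)$. So the degeneracy scheme is $\Delta$, of the expected codimension $n$, and the Thom--Porteous formula gives
\[[\Delta]=c_n(A^1-A^0).\]

Complete \eqref{basis} by a basis $a_5,\dots,a_{14}$ of $K^{-1}(Y)$. As $K^*(Y)$ is free, we have $K^*(M\times Y)=K^*(M)\otimes K^*(Y)$. By unimodularity, the coefficients of $[\cE]$ in the dual basis are the $x(a_j)$, up to sign. Hence $A^1-A^0$ is an integral combination of exterior products $x(a_j)^\vee\boxtimes x(a_k)$.

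Let $f\colon M\to B$ classify the $x(a_j)$, where $B$ is a product of four Grassmannians and ten unitary groups. Then $R:=f^*H^*(B,\ZZ)$ is the subring generated by the classes in the statement. The class $A^1-A^0$ is pulled back from $B\times B$, and $H^*(B,\ZZ)$ is free. So $[\Delta]=\sum_k y_k\times z_k$ with $y_k,z_k\in R$. Every homogeneous $y\in H^*(M,\ZZ)$ therefore satisfies
\[y=\sum_k\pm\Big(\int_M y\,y_k\Big)z_k.\]
This shows that $y\in R$, and that $y=0$ if $y$ is torsion.
\end{proof}

\subsection{Symplectic symmetry}

Put $\Gamma:=H^3(Y,\ZZ)=K^{-1}(Y)$ and
\[\mathbb{A}:=\ZZ[t_{i,j}: i\geq1,\ 1\leq j\leq4]\otimes{\bigwedge}^{\!*}\Big(\bigoplus_{i\geq1}\Gamma_i\Big).\]
Here $t_{i,j}$ has degree $2i$, and $\Gamma_i$ is a copy of $\Gamma$ in degree $2i-1$. By Proposition \ref{generators} there is a surjective ring homomorphism
\[\theta\colon\mathbb{A}\to H^*(M,\ZZ),\qquad t_{i,j}\mapsto c_i(x(a_j)),\quad \Gamma_i\ni a\mapsto e_i(x(a)).\]
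The group $\Sp(\Gamma_\CC)$ acts on $\mathbb{A}_\CC$, fixing the $t_{i,j}$.

\begin{lemma}\label{invariant}
The kernel of $\theta_\CC$ is invariant under $\Sp(\Gamma_\CC)$.
\end{lemma}

\begin{proof}
Let $U$ be the variety of pairs consisting of a smooth cubic in $\mathbb{P}^4$ and a line on it. It is smooth and proper over the space of smooth cubics, with connected fibres. So by Theorem \ref{classical}(2) the image of $\pi_1(U)$ is Zariski dense in $\Sp(\Gamma_\CC)$.

The relative moduli space over $U$ is proper by Theorem \ref{known}(3). It is smooth over $U$, since the obstructions lie in $\Ext^2(E,E)=0$. Thus $\pi_1(U)$ acts on the ring $H^*(M,\CC)$. The sheaves in \eqref{basis} extend over $U$, so the proof of Lemma \ref{real-model} gives a relative universal family extending $\cE$. Hence $\ch(\cE)$ is monodromy invariant. By Riemann--Roch and \eqref{odd-ch}, the map $\theta_\CC$ is $\pi_1(U)$-equivariant. So each graded piece of its kernel is invariant under $\pi_1(U)$, and therefore under its Zariski closure.
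\end{proof}

\begin{definition}\label{weight}
Let $\Gamma_\CC=L_+\oplus L_-$ be a decomposition into Lagrangian subspaces. It defines a multiplicative grading $\mathbb{A}_\CC=\bigoplus_q\mathbb{A}_\CC(q)$ by \emph{weight}, as follows. The variable $t_{i,j}$ has weight $i$, the copy of $L_+$ in $\Gamma_{i,\CC}$ has weight $i-1$, and the copy of $L_-$ has weight $i$.
\end{definition}

\begin{proposition}\label{grading}
For every Lagrangian decomposition of $\Gamma_\CC$ we have
\[H^*(M,\CC)=\bigoplus_q\theta(\mathbb{A}_\CC(q)),\qquad \dim\theta(\mathbb{A}_\CC(q))=\sum_jh^{q,j}(M).\]
\end{proposition}

\begin{proof}
The group $\Sp(\Gamma_\CC)$ acts transitively on Lagrangian decompositions. By Lemma \ref{invariant} we may therefore take $L_+=H^{1,2}(Y)$ and $L_-=H^{2,1}(Y)$. The class $\theta(t_{i,j})$ is algebraic, so it has type $(i,i)$. By Riemann--Roch and \eqref{odd-ch}, the map $\Gamma_i\to H^{2i-1}(M,\mathbb{Q})$ is induced by an algebraic correspondence. Hence it sends $L_+$ to $H^{i-1,i}(M)$ and $L_-$ to $H^{i,i-1}(M)$. It follows that $\theta(\mathbb{A}_\CC(q))\subset\bigoplus_jH^{q,j}(M)$. Equality holds because $\theta$ is surjective.
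\end{proof}

\begin{corollary}\label{H1}
The map $\theta\colon\Gamma_1\to H^1(M,\ZZ)$ is an isomorphism, and $h^{q,0}(M)=\binom5q$ for $0\leq q\leq n$.
\end{corollary}

\begin{proof}
The map is surjective, and its target is non-zero by Lemma \ref{albanese}. It is injective by Lemma \ref{invariant}, since $\Gamma_\CC$ is irreducible.

The Hodge types of the generators show that $H^{q,0}(M)$ is a quotient of $\bigwedge^qH^{2,1}(Y)$. The kernel is invariant under $\mathrm{GL}(H^{2,1}(Y))\subset\Sp(\Gamma_\CC)$, which acts irreducibly on this exterior power. Finally, $H^{q,0}(M)\neq0$ for $q\leq\min(n,5)$ by Lemma \ref{albanese}.
\end{proof}

\section{Bridgeland moduli spaces as maximal real varieties}\label{sec-5}

In this section $Y$ is real.

\subsection{Loops of lines}

We call an equivariant map $S^1_+\to F$ a \emph{real loop}, and an equivariant map $S^1_-\to F$ a \emph{symmetric loop}. Thus a real loop lies in $F(\RR)$, while a symmetric loop is a path between two real points followed by its reversed conjugate.

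\begin{lemma}\label{loops}
If $Y$ is maximal, then real and symmetric loops span $H_1(F,\FF)$.
\end{lemma}

\begin{proof}
Let $y\in H^1(F,\FF)$ vanish on all such loops. By Theorem \ref{classical}(3) and Lemma \ref{formal}, it lifts to $\tilde y\in H^1_G(F)$. Since $y$ vanishes on real loops, $\tilde y$ restricts to $\epsilon_Cu$ on each component $C$ of $F(\RR)$, for some $\epsilon_C\in\FF$. Any two components $C,C'$ are joined by a symmetric loop $\gamma$. Formula \eqref{localization}, applied to $\gamma^*\tilde y$ with $X$ a point, gives $\epsilon_C+\epsilon_{C'}=\langle y,\gamma\rangle=0$. So all $\epsilon_C$ have the same value $\epsilon$, and $\tilde y+\epsilon u$ vanishes on $F(\RR)$. By Lemma \ref{formal} it is zero. Hence $y=0$.
\end{proof}

Let $\mathcal{I}$ be the universal ideal sheaf on $Y\times F$. A loop $\gamma\colon S^1\to F$ defines a class
\[a_\gamma:=(\mathrm{id}\times\gamma)^*[\mathcal{I}]-[I_{\gamma(1)}]\boxtimes1\in K^{-1}(Y)=\Gamma.\]
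In $H^3(Y,\ZZ)$ it equals $\ch_2(\mathcal{I})/[\gamma]$. Up to sign, this is the image of $[\gamma]$ under the isomorphism of Theorem \ref{classical}(1).

\begin{lemma}\label{splitting}
If $Y$ is maximal, then there are real loops $\gamma_1,\dots,\gamma_5$ and symmetric loops $\gamma_6,\dots,\gamma_{10}$ such that the $a_{\gamma_k}$ form a basis of $\Gamma\otimes\ZZ_{(2)}$. The first five span a Lagrangian subspace $L_+\subset\Gamma_\CC$, and the last five span a Lagrangian subspace $L_-$.
\end{lemma}

\begin{proof}
By Lemma \ref{loops} there are ten loops, each real or symmetric, whose classes form a basis of $\Gamma/2\Gamma$. They then form a basis of $\Gamma\otimes\ZZ_{(2)}$. The class $\ch_2(\mathcal{I})$ is $\tau$-invariant. Hence $\tau^*$ acts on the class of $a_\gamma$ in $H^3(Y,\ZZ)$ by $1$ if $\gamma$ is real, and by $-1$ if $\gamma$ is symmetric. As $\tau$ reverses the orientation of $Y(\CC)$, it changes the sign of the intersection form. So both eigenspaces are isotropic, and each has dimension $5$.
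\end{proof}

\subsection{Betti numbers of the real locus}

\begin{theorem}\label{expressive}
If $Y$ is maximal, then $M$ is Hodge-expressive.
\end{theorem}

\begin{proof}
We grade $\mathbb{A}_\CC$ by weight using the decomposition in Lemma \ref{splitting}. By a \emph{monomial} we mean a product of classes $c_i(x(a_j))$ and $e_i(x(a_{\gamma_k}))$, with the weight given by Definition \ref{weight}. Put $h_q:=\sum_jh^{q,j}(M)$.

First we construct a basis. By Proposition \ref{generators}, the additivity of $e_i$ and Lemma \ref{splitting}, the monomials span the free module $H^*(M,\ZZ_{(2)})$. Let $P_q$ be the span of those of weight $q$. By Proposition \ref{grading}, the sum of the $P_q$ is direct and $P_q$ is free of rank $h_q$. Reducing mod $2$, we obtain a basis of $H^*(M,\FF)$ which consists of monomials, with exactly $h_q$ of weight $q$.

Next we show that a monomial of weight $q$ lifts mod $2$ to $V^q(M)$. It is enough to check this for the generators. By Lemma \ref{real-model}, each $x(a_j)$ with $j\leq4$ is the class of a perfect complex on the real projective variety $M$. It is therefore a difference of Real bundles, and Lemma \ref{lift}(1) applies. Likewise, the class of $\mathcal{V}:=Rp_*(\cE\otimes^L\mathcal{I})$ is a difference of Real bundles on $M\times F$. By base change,
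\[x(a_\gamma)=(\mathrm{id}\times\gamma)^*[\mathcal{V}]-[\mathcal{V}]|_{M\times\{\gamma(1)\}}\boxtimes1.\]
If $\gamma\colon S^1_\pm\to F$ is equivariant, then $\gamma(1)$ is a real point. So $x(a_\gamma)$ is a difference of Real bundles on $M\times S^1_\pm$. Parts (2) and (3) of Lemma \ref{lift} give the required lifts.

By Lemma \ref{formal}, it follows that $M$ is maximal. Writing $b_q:=b_q(M(\RR))$, we thus have
\begin{equation}\label{total}
\sum_qh_q=\sum_qb_q.
\end{equation}
By the same lemma, the lifts of our basis restrict to $\FF[u]$-linearly independent elements of $H^*(M(\RR),\FF)[u]$. Those of weight at least $k$ lie in $H^{\geq k}(M(\RR),\FF)[u]$. Comparing ranks gives
\begin{equation}\label{partial}
\sum_{q\geq k}h_q\leq\sum_{q\geq k}b_q\qquad(1\leq k\leq n).
\end{equation}

The sum of these inequalities is $\sum_q qh_q\leq\sum_q qb_q$. Now $h_q=h_{n-q}$ by Serre duality, and $b_q=b_{n-q}$ by Poincar\'e duality on the closed $n$-manifold $M(\RR)$. Hence the two sides are $\frac n2\sum_qh_q$ and $\frac n2\sum_qb_q$, and they agree by \eqref{total}. So every inequality in \eqref{partial} is an equality. Together with \eqref{total}, this gives $b_q=h_q$ for all $q$.
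\end{proof}

\begin{corollary}\label{components}
If $Y$ is maximal, then $M(\RR)$ has $16$, $31$ or $32$ connected components, according as $n=2$, $n=4$ or $n>4$.
\end{corollary}

\begin{proof}
By Theorem \ref{expressive} and Corollary \ref{H1}, we have $b_0(M(\RR))=\sum_{q\leq n}\binom5q$.
\end{proof}

\subsection{The converse}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{converse}
If $M$ is maximal, then $Y$ is maximal.
\end{theorem}

\begin{proof}
Since $H^5(Y)=0$, Riemann--Roch shows that the isomorphism $H^3(Y,\ZZ)\to H^1(M,\ZZ)$ of Corollary \ref{H1} is given rationally by $a\mapsto\pm p_*(\ch_2(\cE)\cdot a)$. As $\cE$ is real, this map commutes with $\tau^*$ up to sign. The cohomology of both varieties is torsion-free, so $H^3(Y,\FF)\cong H^1(M,\FF)$ as $G$-modules. If $M$ is maximal, this module is trivial by Lemma \ref{formal}. Then $Y$ is maximal by Lemma \ref{Y-maximal}.
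\end{proof}

\section{Moduli of instanton sheaves}\label{sec-6}

Let $M^{inst}$ be the moduli space of Gieseker-semistable sheaves on $Y$ of rank $2$ with $c_1=0$, $c_2=2[\ell]$ and $c_3=0$. It is defined over $\RR$. By \cite{LZ}, and also \cite{Qin}, regarding these sheaves as objects of $\Ku(Y)$ identifies $M^{inst}$ with $M^{ss}_\sigma(2[I_\ell])$.

\begin{theorem}\label{instanton}
If $Y$ is maximal, then $M^{inst}$ is Hodge-expressive. If $M^{inst}$ is maximal, then $Y$ is maximal.
\end{theorem}

\begin{proof}
Let $J^2$ be the $J$-torsor of classes of one-cycles of degree $2$. By \cite{Dru,Bea02}, the map $c_2\colon M^{inst}\to J^2$ is the blow-up along the surface of classes of conics. Taking residual lines identifies this surface with $F$. All these maps commute with conjugation, and the real point $2[\ell]$ identifies $J^2$ with $J$. In particular $H_1(M^{inst},\FF)\cong H^3(Y,\FF)$ as $G$-modules. The second statement now follows from Lemmas \ref{formal} and \ref{Y-maximal}.

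Assume that $Y$ is maximal. Then $\tau$ is trivial mod $2$ on $H_1(J,\ZZ)$, so this lattice is the direct sum of its two eigenlattices, each of rank $5$. Hence $J(\CC)\cong(S^1_+\times S^1_-)^5$ equivariantly. The Poincar\'e polynomial of $J(\RR)$ is thus $32(1+t)^5$, so $J$ is Hodge-expressive. The surface $F$ is Hodge-expressive by Theorem \ref{expressive}.

The blow-up introduces no torsion. It adds $(xy+x^2y^2)$ times the Hodge polynomial of $F$ to that of $J$. On real loci, it adds $(t+t^2)$ times the mod $2$ Poincar\'e polynomial of $F(\RR)$ to that of $J(\RR)$. Setting $(x,y)=(t,1)$ proves the first statement.
\end{proof}

\end{document}
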